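\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\gq}{/\!/}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\title{A numerical criterion for stability\\ under non-reductive group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Mumford's geometric invariant theory (GIT) owes much of its usefulness to the fact that stability can be decided without knowing any invariants \cite{Hi,MFK}. When a complex reductive group acts linearly on a vector space, a nonzero vector $x$ is semistable exactly when the function $g\mapsto |gx|$ is bounded away from zero, and stable exactly when this function is proper. Many moduli problems, such as those of hypersurfaces in toric or spherical varieties, lead instead to a group $H=U\rtimes R$ with $R$ reductive and with nontrivial unipotent radical $U$.

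Stable points and their quotients were defined for such groups in \cite{DK,BDHK1}, and Kirwan \cite{Ki} studied how to complete the quotients. No analogue of the Hilbert--Mumford criteria has been available in this generality (see the introduction to \cite{BDHK3}). The main positive result is the $\hat U$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK2,BDHK3}. It requires a one-parameter subgroup which grades $U$, a condition on stabilisers, and a linearisation which is `well adapted', that is, sufficiently close to the lowest wall for the grading. The variation theory of \cite{BJK} concerns well adapted linearisations, and the recent relative and intrinsic versions \cite{HHJ,CM} also rely on a grading, which must contract the space being acted on.

The aim of this paper is to give a numerical criterion which applies to every linear algebraic group and every ample linearisation. Such a criterion cannot depend on the orbit alone. For example, when $\CC^+$ acts by translation on polynomials of degree at most $N$, a polynomial of degree $M$ is semistable if and only if $2M\geq N$. The growth of the orbit must therefore be compared with the growth of the operator norm $\|u\|$. Put $r=\dim U$ and
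$$F_x(ug)=\frac{|ugx|}{\|u\|^{1-2^{-r}}}\qquad (u\in U,\ g\in R).$$
Our main result (Theorem \ref{main}) says that \emph{if $F_x$ is bounded away from zero then some invariant of positive degree does not vanish at $x$, and if $F_x$ is proper then $x$ is stable.} Neither a grading nor finite generation of the invariants is assumed. For $r=0$ this is the criterion of Hilbert and Mumford. For $r>0$ the conditions are sufficient but not necessary. The exponent is optimal for $r=1$; in general it cannot be lowered below $r/(r+1)$, and we do not know its best value for $r\geq 2$.

The estimate behind the criterion has three further consequences. The first is an extension of the $\hat U$-theorem beyond well adapted linearisations (Theorem \ref{graded}). Finite generation, a projective good quotient and the Hilbert--Mumford criteria all hold in an explicit range, which may cross arbitrarily many walls. When the grading has a single weight the constant defining this range is optimal.

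The second concerns the moduli problem which motivated \cite{Ki}. In any embedded projective variety, and for any algebraic group of projective automorphisms, there is a linearisation for which all hypersurfaces of degree $d$ with multiplicities below an explicit fraction of $d$ are stable (Theorem \ref{hyper}). Stability in certain weighted projective spaces was proved by Bunnett \cite{Bu} using the $\hat U$-theorem. Quasi-projectivity of moduli is known by other methods for log canonical pairs with ample log canonical class \cite{KP}.

The third concerns hypersurfaces in $\PP(1,1,2)$, the main example of \cite{Ki}. It is asserted there that the classical picture holds throughout the range $-d/2<\delta<d/2$ of linearisations. We prove this for $\delta>0$ and show that it is false for $4-d/2\leq\delta<0$ (Theorem \ref{p112}).

We work over $\CC$. In \S2 we recall the definitions and two arguments from classical GIT. In \S3 we construct invariants by regarding orbit maps as forms and taking their classical invariants. The idea of producing an action of $SL(r+1;\CC)$ from an arbitrary action of $(\CC^+)^r$ appears, with a different construction, in \cite[\S4.2]{Ki}, and for $r=1$ it goes back to Weitzenb\"ock's theorem \cite{Se}. \S4 contains the criterion and its application to graded groups, and \S5 deals with hypersurfaces.

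\section{Geometric invariant theory}

\subsection{Stable and semistable points}

Let $H=U\rtimes R$ act linearly on a finite-dimensional vector space $V$. Let $X\subseteq\PP(V)$ be an irreducible invariant closed subvariety with affine cone $\hat X$, and put $L=\calo_X(1)$ and $A=\bigoplus_k H^0(X,L^{\otimes k})$. We use the same letter for a point of $X$ and a vector representing it. As usual we may replace $L$ by a power, and so may twist the linearisation by rational characters. We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the variables under discussion, and $a\asymp b$ if $a\lesssim b\lesssim a$.

A principal $U$-bundle over an affine variety has a section, which can be chosen equivariant for any torus acting compatibly on $U$ and the bundle. This follows by induction along a central series from the vanishing of coherent cohomology and complete reducibility.

Let $I\subseteq A^U$ be the span of the homogeneous $f$ of positive degree for which $X_f$ is a trivial $U$-bundle. It is an $R$-invariant ideal of $A^U$. Moreover $X_f$ is trivial for every homogeneous $f\in I$. Indeed, if $f=\sum f_j$ with each $X_{f_j}$ trivial, then the $f_j/f$ generate the unit ideal of $\calo(X_f)^U$, so $X_f\to\Spec\calo(X_f)^U$ is a principal bundle.

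\begin{defn}[cf.\ \cite{DK,BDHK1}]
A point $x\in X$ is \emph{semistable} if $f(x)\neq0$ for some homogeneous $f\in A^H$ of positive degree (this is called naively semistable in \cite{DK}). It is \emph{$U$-stable} if $f(x)\ne0$ for some homogeneous $f\in I$. It is \emph{stable} if $f(x)\neq 0$ for some homogeneous $f\in I\cap A^H$ such that $H$ has finite stabilisers on $X_f$.
\end{defn}

We write $X^{ss}$ and $X^s$ for the semistable and stable sets. If $B\subseteq A^U$ is a sufficiently large finitely generated $R$-invariant graded subalgebra, then the $U$-stable set is a principal $U$-bundle over an open subset of $Z=\Proj B$. The set $X^s$ then has a geometric quotient which is open in the projective variety $Z\gq R$. A point of $X$ which is semistable, $U$-stable or stable in $\PP(V)$ has the same property in $X$.

\subsection{Two classical arguments}

The first is Hilbert's \cite{Hi}. Its hypothesis always holds when $H$ is reductive.

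\begin{lemma}\label{hilbert}
Let $m(v)=\inf_{h\in H}|hv|$, and suppose that every $v\in\hat X$ with $m(v)>0$ is semistable. Then for some $e>0$ a basis $f_1,\dots,f_k$ of the invariants of degree $e$ satisfies $\max_j|f_j|^{1/e}\asymp m$ on $\hat X$. Moreover $A^H$ is finitely generated and $X^{ss}\to\Proj A^H$ is surjective.
\end{lemma}

\begin{proof}
The set $M=\{v\in\hat X:|v|=m(v)=1\}$ is compact, so for suitable $e$ the $f_j$ have no common zero on it. If $m(v)>0$ then $\overline{Hv}$ meets $m(v)M$, whence $\max|f_j|\gtrsim m^e$. Conversely $|F|\lesssim m^{\deg F}$ for every homogeneous invariant $F$.

In particular, if $\deg F=el$ then $|F|\lesssim\max|f_j|^l$. This inequality persists on the closure of the image of $(f_1,\dots,f_k,F)$, so $F$ is integral over $\CC[f_1,\dots,f_k]$ by the graded Nullstellensatz. Thus $A^H$ is integral over this ring. Its fraction field is finitely generated, so $A^H$ is a finite module. Finally, the image of $X^{ss}$ is dense, constructible and equal to the image of the compact set $M$, so it is all of $\Proj A^H$.
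\end{proof}

We will use the \L ojasiewicz inequality in the following form. A positive, continuous, proper semialgebraic function on a linear algebraic group is at least $c|g|^\epsilon$ for some $c,\epsilon>0$. Here $|g|=\max(\|g\|,\|g^{-1}\|)$ in a faithful representation.

\begin{lemma}\label{levi}
Let $\Pi:\hat X\to W$ be the equivariant map given by an $R$-invariant space of $U$-invariants of some positive degree. If $|\Pi(gx)|\gtrsim1$ for $g\in R$, then $x$ is semistable. If moreover $g\mapsto|\Pi(gx)|$ is proper and $x$ is $U$-stable, then $x$ is stable.
\end{lemma}

\begin{proof}
The first statement is classical GIT for $R$ acting on $W$. For the second, let $Q:\hat X\to E$ be given by the $R$-span of a homogeneous element of $I$ not vanishing at $x$. We have $|\Pi(gx)|\gtrsim|g|^\epsilon$ and $|Q(gx)|\gtrsim|g|^{-N}$ for some $N$. So $\Pi(x)^{\otimes m}\otimes Q(x)$ is $R$-stable for large $m$. Choose a homogeneous $R$-invariant $F$ of positive degree, nonzero at this point, such that $R$ has finite stabilisers on $\PP(W^{\otimes m}\otimes E)_F$. Its pullback $f$ lies in $I\cap A^H$. A stabiliser of a point of $X_f$ meets $U$ trivially and has finite image in $R$.
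\end{proof}

Any space of $U$-invariants can be enlarged to an $R$-invariant one. Our task is therefore to find $U$-invariants which can be bounded from below.

\section{Constructing invariants}

\subsection{Actions of $\CC^+$}

The letter $D$ will denote a closed disc in $\CC$, and $\rho>0$ its radius. Let $P_1,\dots,P_k$ be vector-valued polynomials of degree at most $n$. Then there is $t\in D$ such that
\begin{equation}\label{remez}
|P_j(t)|\geq c(n,k)\sup_D|P_j|\quad\text{for all } j,
\end{equation}
with $c(n,k)>0$. To see this, reduce to scalar polynomials of supremum $1$ on the unit disc; the supremum of their product is bounded below by compactness.

Let $\xi$ be a nilpotent endomorphism of a nonzero vector space $E$, and let $n\geq0$ be maximal with $\xi^n\neq0$.

\begin{lemma}\label{step}
Suppose that a group $S$ acts linearly on $E$ and normalises $\CC\xi$. Then there is an $S$-equivariant homogeneous polynomial map $p$, of some degree $e>0$, from $E$ to an $S$-module, such that $p(\exp(t\xi)v)=p(v)$ and
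$$|p(v)|^{1/e}\asymp\inf_D\ \rho^{-n/2}\sup_{t\in D}|\exp(t\xi)v|.$$
\end{lemma}

\begin{proof}
Regard $P_v(t)=\exp(t\xi)v$ as an element of $E\otimes\CC[t]_{\leq n}$, normed by the supremum on the unit disc. Let $SL(2;\CC)$ act on the second factor as on binary forms of degree $n$. Define $p(v)$ by evaluating at $P_v$ all the $SL(2;\CC)$-invariants of degree $e$, with $e$ as in Lemma \ref{hilbert}. Upper triangular matrices send $P(t)$ to $a^{-n}P(a^2t+b)$. This gives the invariance of $p$ and, by the Iwasawa decomposition, the estimate. If $h\in S$ then $P_{hv}(t)=hP_v(ct)$ for some $c=c(h)\neq0$. This operation normalises the action of $SL(2;\CC)$, so it preserves the space of invariants of degree $e$.
\end{proof}

The next lemma uses the classical quadratic seminvariants. We let $\xi$ act on functions by differentiation along $\exp(t\xi)$.

\begin{lemma}\label{slice}
If $\exp(t\xi)v$ has degree greater than $n/2$ in $t$, then there are quadratic forms $q,q'$ on $E$ with $\xi q'=q$, $\xi q=0$ and $q(v)\neq0$.
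\end{lemma}

\begin{proof}
A suitable Jordan block gives linear forms $a_0,\dots,a_m$, with $m\leq n$, $\xi a_j=a_{j-1}$ and $\xi a_0=0$, such that the least $l$ with $a_l(v)\neq0$ satisfies $m-l>n/2$. Then $2l+1\leq m$, and we take
$$q=\sum_{j=0}^{2l}(-1)^ja_ja_{2l-j},\qquad q'=\sum_{j=0}^{l}(-1)^j(2l+1-2j)a_ja_{2l+1-j}.$$
The identities follow by direct calculation, and $q(v)=\pm a_l(v)^2$.
\end{proof}

\subsection{General unipotent actions}

Let $S=U\rtimes T$ act linearly on $V\neq0$, where $T$ is a torus, possibly trivial. For $h\in S$ let $\sigma_-(h)$ and $\sigma_+(h)$ be the least and greatest moduli of the eigenvalues of $h$ on $V$. They depend only on the image of $h$ in $T$. Choose a central series $1=U_0<\dots<U_r=U$, normalised by $T$, with $\dim U_i=i$, and choose $\xi_i\in\Lie U_i\setminus\Lie U_{i-1}$.

Put $V_0=V\oplus\End V$, with $S$ acting on $\End V$ by left multiplication, and let $\iota=(0,\mathrm{id})$. We define equivariant homogeneous maps $\pi_i:V_0\to V_i$ of degree $e_i$, starting from the identity $\pi_0$. Given $\pi_{i-1}$, apply Lemma \ref{step} to $\xi_i$ acting on $V_{i-1}$, and write $n_i$ for the corresponding integer $n$. Put $\pi_i=p\circ\pi_{i-1}$ and let $V_i$ be the span of its image. Then $U_i$ acts trivially on $V_i$. Write $\|h\|_i$ for the operator norm on $V_i$, and set
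$$\phi_i=|\pi_i|^{1/e_i},\qquad \psi_i(h)=\phi_i(h\iota),\qquad s_i=\frac{n_i}{2e_{i-1}}.$$
Thus $\psi_0(h)=\|h\|$ and
\begin{equation}\label{rec}
\phi_i(v)\asymp\inf_D\ \rho^{-s_i}\sup_{t\in D}\phi_{i-1}(\exp(t\xi_i)v).
\end{equation}
Part (c) of the next proposition is the central estimate of the paper. It says that each step at most doubles the amount by which the growth of an orbit falls short of the maximum.

\begin{prop}\label{core}
For $0\leq i\leq r$ the following hold.

(a) $\psi_i(h)\asymp\|h\|_i^{1/e_i}$ for $h\in S$.

(b) There is a rational character $\chi_i$ of $S$ with $|\chi_i|\leq\sigma_+^{1-2^{-i}}$ and
$$\psi_i(h)\gtrsim|\chi_i(h)|\inf_{u\in U_i}\|uh\|^{2^{-i}}.$$
In particular $V_i\neq0$.

(c) Let $1-2^{-r}\leq\theta\leq1$ and $\theta_i=1-2^i(1-\theta)$. Suppose that $y\in V$ and $h_1,\dots,h_k\in S$ satisfy
$$|uy|\geq\min_j\ \|uh_j\|^\theta\sigma_-(h_j)^{1-\theta}\quad\text{for all }u\in U.$$
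Then, with a constant independent of $y$ and the $h_j$ when $k$ is fixed,
$$\phi_i(uy)\gtrsim\min_j\ \psi_i(uh_j)^{\theta_i}\sigma_-(h_j)^{1-\theta_i}\quad\text{for all }u\in U.$$
\end{prop}

\begin{proof}
We use induction on $i$; the case $i=0$ is clear.

The inequality $\phi_i(hv)\lesssim\psi_i(h)|v|$ passes from $i-1$ to $i$ by (\ref{rec}). Finitely many vectors $\pi_i(v)$ span $V_i$, so $\|h\|_i^{1/e_i}\lesssim\psi_i(h)$. The reverse inequality is obvious, and (a) follows.

Now put $M(D,h)=\sup_{t\in D}\psi_{i-1}(\exp(t\xi_i)h)$. The image of $\xi_i^{n_i}$ is a nonzero submodule of $V_{i-1}$, so it carries a nonzero $S$-semi-invariant linear form. Composing this form with $\xi_i^{n_i}$ shows that $\|\xi_i^{n_i}h\|_{i-1}\gtrsim|\beta(h)|^{e_{i-1}}$, where $\beta^{e_{i-1}}$ is a weight of $V_{i-1}$. Such a weight is a product of $e_{i-1}$ weights of $V$, so $\sigma_-\leq|\beta|\leq\sigma_+$. By (a) and Cauchy's inequality for the coefficient of $t^{n_i}$,
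\begin{equation}\label{cauchy}
M(D,h)\gtrsim\rho^{2s_i}|\beta(h)|.
\end{equation}
Hence $\rho^{-s_i}M(D,h)\gtrsim(|\beta(h)|M(D,h))^{1/2}$. By (\ref{rec}) this gives (b) with $\chi_i=(\beta\chi_{i-1})^{1/2}$.

For (c), fix $u$ and $D$, and put $M_j=M(D,uh_j)$ and $\alpha=\theta_{i-1}\in[\frac12,1]$. Apply (\ref{remez}) to the polynomials $\exp(t\xi_i)\pi_{i-1}(uh_j\iota)$. Together with the inductive hypothesis this yields
$$\rho^{-s_i}\sup_{t\in D}\phi_{i-1}(\exp(t\xi_i)uy)\gtrsim\min_j\ \rho^{-s_i}M_j^\alpha\,\sigma_-(h_j)^{1-\alpha}.$$
By (\ref{rec}) and (\ref{cauchy}),
$$\rho^{-s_i}M_j^\alpha=(\rho^{-s_i}M_j)^{2\alpha-1}(\rho^{-2s_i}M_j)^{1-\alpha}\gtrsim\psi_i(uh_j)^{2\alpha-1}\sigma_-(h_j)^{1-\alpha}.$$
Since $\theta_i=2\alpha-1$, taking the infimum over $D$ proves (c).
\end{proof}

The coordinates of $\pi_r$ are $U$-invariants. Taking $k=1$ and $h_1=1$, and rescaling $y$, we obtain
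\begin{equation}\label{KN}
\phi_r(y)\gtrsim\inf_{u\in U}\frac{|uy|}{\|u\|^{1-2^{-r}}}\qquad(y\in V).
\end{equation}

\begin{prop}\label{ustable}
Suppose that $U$ acts faithfully on $V$ and that $|ux|\gtrsim\|u\|^\theta$ for some $\theta>1-2^{-r}$. Then $x\in\PP(V)$ is $U$-stable.
\end{prop}

\begin{proof}
We may assume $\theta\leq1$, and we take $T$ trivial. As $U$ is closed in $\End V$, Proposition \ref{core}(b) shows that the kernel of $U/U_i$ on $V_i$ is compact, hence trivial. In particular $n_i>0$ for each $i$. By (a) and (c) we have $|u\pi_i(x)|\gtrsim\|u\|_i^{\theta_i}$, and $\theta_i>1-2^{i-r}$.

Fix $i\geq1$, and let $J_i=\CC[V]^{U_i}\cap\xi_i\CC[V]^{U_{i-1}}$, which is a $U$-invariant ideal of $\CC[V]^{U_i}$. Since $\theta_{i-1}>1/2$, Lemma \ref{slice} applies to $\pi_{i-1}(x)$. It gives a homogeneous element of $J_i$ which does not vanish at $x$. The $U$-span of this element defines an equivariant map $Q:V\to E$ to a $U/U_i$-module.

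By faithfulness there is $N$ with $\|u^{\pm1}\|_E\lesssim\|u\|_i^N$. So the vector $x'=\pi_i(x)^{\otimes m}\otimes Q(x)$ in $V'=V_i^{\otimes m}\otimes E$ satisfies
$$|ux'|\gtrsim\|u\|_i^{m\theta_i-N}\gtrsim\|u\|_{V'}^{1-2^{i-r}}$$
when $m$ is large. By (\ref{KN}) for the group $U/U_i$, some homogeneous invariant of positive degree is nonzero at $x'$. Its pullback $f_i$ is a $U$-invariant element of $J_i$ with $f_i(x)\neq0$.

Write $f_i=\xi_ig_i$ with $g_i\in\CC[V]^{U_{i-1}}$ homogeneous, and put $f=f_1\cdots f_r$. The function $g_i/f_i$ on $\PP(V)_f$ is $U_{i-1}$-invariant and increases by $t$ under $\exp(t\xi_i)$. Solving successively for $i=r,\dots,1$, we see that $\PP(V)_f$ is the product of $U$ with the common zero set of these functions.
\end{proof}

\subsection{Actions of $(\CC^+)^r$}

For a vector group, a single step with $SL(r+1;\CC)$ gives a better exponent when the growth is the same in all directions. The argument is a version, for vector-valued forms, of the criterion for stability in terms of log canonical thresholds \cite{Ha,KL}.

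\begin{prop}\label{vector}
Let $U=(\CC^+)^r$ with $r\geq1$. Let $U\rtimes T$ act linearly on $V$, with $uy$ of degree at most $N\geq1$ in $u$, and put
$$J(y)=\int_U|uy|^{-2(r+1)/N}\,du.$$
There is a $U$-invariant homogeneous polynomial map $\pi$ on $V$, of degree $e>0$, with $|\pi(y)|^{1/e}\gtrsim J(y)^{-N/(2r+2)}$. If $J(y)<\infty$ then $y$ is $U$-stable.
\end{prop}

\begin{proof}
Let $M$ be the space of $V$-valued forms of degree $N$ in $z_0,\dots,z_r$, with $G=SL(r+1;\CC)$ acting on the variables. Define $P_y\in M$ by $P_y(1,u)=uy$. The linear map $y\mapsto P_y$ is $U$-equivariant when $U$ is identified with the subgroup of $G$ fixing the hyperplane $z_0=0$ pointwise.

For $P\in M$ consider the measure $\mu_P=|P(1,u)|^{-2(r+1)/N}du$ on $\PP^r$. The change of variables formula gives $\mu_{gP}=g_*\mu_P$. Also $\mu_P\gtrsim|P|^{-2(r+1)/N}\mu_{FS}$, where $\mu_{FS}$ is the Fubini--Study measure. Thus $|gP_y|\gtrsim J(y)^{-N/(2r+2)}$ for all $g\in G$, and Lemma \ref{hilbert} provides $\pi$.

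Suppose that $J(y)<\infty$ and $g_k\to\infty$ in $G$. Along a subsequence $g_k/\|g_k\|$ tends to a singular matrix, and the measures $g_{k*}\mu_{P_y}$ concentrate on its image. By the lower bound above, $g_kP_y$ cannot remain bounded. So $P_y$ is $G$-stable.

Identify $G/U$ with the set $\Omega$ of independent $r$-tuples in $E=(\CC^{r+1})^r$, with base point $b$. The orbit of $(P_y,b)$ is closed in $M\times E$ and lies in the open set $M^s\times\Omega$. Hence there is a $G$-invariant $\Phi$, homogeneous on $M$, which is nonzero at $(P_y,b)$ and vanishes outside this open set. Put $f=\Phi(\cdot,b)$, a $U$-invariant of positive degree. Then $G\times_UM_f=(M\times E)_\Phi$ is affine with a free $G$-action, so it is a principal $G$-bundle over an affine variety \cite{Lu}. Therefore $M_f$ is a principal $U$-bundle over the same base. A section equivariant for scalar multiplication gives an equivariant map $\PP(M)_f\to U$, which we pull back along $y\mapsto P_y$.
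\end{proof}

\section{Stability for non-reductive actions}

\subsection{Arbitrary groups}

\begin{theorem}\label{main}
Let $H=U\rtimes R$ be a linear algebraic group with $\dim U=r$, acting linearly on $X\subseteq\PP(V)$. For $x\in X$ define
$$F_x(ug)=\frac{|ugx|}{\|u\|^{1-2^{-r}}}\qquad(u\in U,\ g\in R).$$

(i) If $F_x$ is bounded away from zero, then $x$ is semistable.

(ii) If $F_x(h)\to\infty$ as $h\to\infty$ in $H$, then $x$ is stable.
\end{theorem}

\begin{proof}
Let $\Pi$ be given by the $R$-span of the coordinates of $\pi_r|_V$. By (\ref{KN}),
$$|\Pi(gx)|^{1/e_r}\gtrsim\inf_{u\in U}F_x(ug).$$
So (i) follows from Lemma \ref{levi}. In case (ii) the right hand side is positive and tends to infinity with $g$. Moreover $U$ acts faithfully, and the \L ojasiewicz inequality gives $F_x(u)\gtrsim\|u\|^\epsilon$. Thus $x$ is $U$-stable by Proposition \ref{ustable}, and Lemma \ref{levi} applies again.
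\end{proof}

\begin{rem}
The conditions can be tested on arcs. For $\gamma=ug\in H(\CC((t)))$ let $\mu(x,\gamma)$ and $\mu(u)$ be the orders of the poles of $\gamma x$ and of the matrix $u$. The hypothesis of (i) says that
$$\mu(x,\gamma)\geq(1-2^{-r})\,\mu(u)$$
for all $\gamma$. That of (ii) says that the inequality is strict for $\gamma\notin H(\CC[[t]])$. Indeed, compactify the graph of $ug\mapsto[(ugx)^{\otimes2^r}:u^{\otimes(2^r-1)}]$ and note that every boundary point is reached by an arc.
\end{rem}

\subsection{Graded unipotent radicals}

Now suppose that $r\geq1$ and that $\lambda:\CC^*\to R$ is a central one-parameter subgroup with strictly positive weights on $\Lie U$. Put $\hat U=U\rtimes\lambda(\CC^*)$, let $T$ be a maximal torus of $R$, and assume that $\hat X$ spans $V$. Let $w_-(x)$ and $w_+(x)$ be the least and greatest $\lambda$-weights occurring in $x$. Since $\Lie U$ raises weights, $ux$ and $x$ have the same lowest component. Define
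$$\omega=\min_{x\in X}w_-(x),\qquad a=\min\{w_+(uz):z\in X\text{ fixed by }\lambda,\ 1\neq u\in U\}.$$
Twisting the linearisation adds the same constant to $\omega$ and $a$. Let $\kappa=r+1$ if $\lambda$ has only one weight on $\Lie U$, and $\kappa=2^r$ otherwise.

\begin{theorem}\label{graded}
Suppose that
$$0\leq-\omega<\frac{a-\omega}{\kappa}.$$
Then

(i) $A^H$ is finitely generated;

(ii) $X^{ss}\to\Proj A^H$ is a good quotient, so it is surjective and identifies two points exactly when their orbit closures meet in $X^{ss}$;

(iii) $x$ is semistable (respectively stable) if and only if $hx$ is semistable (respectively stable) for $T$ for every $h\in H$.
\end{theorem}

We have $a>\omega$ exactly when $U$ has trivial stabilisers at the fixed points of lowest weight, which is the basic hypothesis of the $\hat U$-theorem \cite{BDHK3}. That theorem treats sufficiently small $-\omega$, with the Hilbert--Mumford criteria proved in \cite{HHJ}. (We do not consider its variants for stabilisers of positive dimension.) The number $a$ may be as large as the highest weight, as it is in \S5.2.

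We first reduce the theorem to the existence of enough invariants. Put
$$X^\circ=\{x\in X:w_-(x)\leq0\leq w_+(ux)\text{ for all }u\in U\},$$
and call $x\in X^\circ$ \emph{strict} if all these inequalities are strict.

\begin{prop}\label{quot}
Suppose that every point of $X^\circ$ is $U$-stable and $\hat U$-semistable. Suppose also that for each strict point there are homogeneous $U$-invariants of positive and of negative $\lambda$-weight which do not vanish there. Then (i), (ii) and (iii) hold.
\end{prop}

\begin{proof}
If $x\notin X^\circ$ then $0\in\overline{\hat Ux}$. So $X^\circ$ is the $\hat U$-semistable set. By Lemma \ref{hilbert}, $A^{\hat U}$ is finitely generated and $X^\circ\to\Proj A^{\hat U}$ is surjective. Choose $B$ and $Z=\Proj B$ as in \S2.1, with $B$ containing $A^{\hat U}$ and finitely many invariants which suffice for the second hypothesis. The map $x\mapsto\bar x$ makes $X^\circ$ a principal $U$-bundle over an invariant open subset $Z^\circ$ of the $\lambda$-semistable set $Z^{ss,\lambda}$.

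Each fibre of $Z^{ss,\lambda}\to\Proj A^{\hat U}$ contains some $\bar x$ with $x\in X^\circ$. If $x$ is strict then $\bar x$ is $\lambda$-stable. Otherwise some $ux$ has a limit $z$ of weight $0$ under $\lambda$ or $\lambda^{-1}$. Then $z\in X^\circ$, and $\bar z$ is a fixed point in the same fibre. Thus $Z^\circ$ contains every closed $\lambda$-orbit of $Z^{ss,\lambda}$, and so $Z^\circ=Z^{ss,\lambda}$.

Now $A^H=B^R$, which gives (i). The sets $X^{ss}$ and $X^s$ are principal $U$-bundles over $Z^{ss,R}$ and $Z^{s,R}$, which gives (ii). By the classical criteria on $Z$, (iii) will follow if we show, for $x\in X^\circ$, that $\bar x$ is $T$-(semi)stable exactly when every $ux$ is.

The weight polytope $\Delta$ of $\bar x$ is contained in that of each $ux$, which gives one implication. Conversely suppose that $0$ is not in $\Delta$ (respectively not in its interior). Since $\Delta$ meets the hyperplane $\lambda^\perp$, linear programming duality gives a nontrivial one-parameter subgroup $\nu$ of $T$ whose minimum on $\Delta$ is positive (respectively nonnegative) and is attained at a point of $\lambda^\perp$. Then $\lim_{t\to0}\nu(t)\bar x$ lies in $Z^{ss,\lambda}$, hence in $Z_f$ for some homogeneous $T$-eigenvector $f\in A^{\hat U}$. A $T$-equivariant section of $X_f\to Z_f$ sends $\bar x$ to a point $ux$ with the same Hilbert--Mumford weight for $\nu$. So $ux$ is not semistable (respectively not stable) for $T$.
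\end{proof}

Write $t\cdot u=\lambda(t)u\lambda(t)^{-1}$. Choose a continuous proper function $\qn{u}\geq0$ on $U$, vanishing only at $1$, with $\qn{t\cdot u}=|t|\qn u$. We take the weight spaces of $V$ to be orthogonal.

\begin{lemma}\label{growth}
Suppose that $a>0$ and $x\in X^\circ$. Then there is a finite nonempty set $P\subseteq U$ such that, with $d(u)=\min_{p\in P}\qn{up^{-1}}$,
$$|\lambda(t)ux|\gtrsim\max(1,|t|d(u))^a\qquad(t\in\CC^*,\ u\in U).$$
\end{lemma}

\begin{proof}
Let $\mathrm{pr}$ be the projection onto the weights $\geq a$, and fix $y\in Ux$. For $v\neq1$ we have
$$\lambda(\qn v^{-1})vy=v'\lambda(\qn v^{-1})y\quad\text{with }\qn{v'}=1.$$
As $\qn v$ tends to $0$ or to $\infty$, we have $\lambda(\qn v^{-1})y=\qn v^{-k}(z+o(1))$ with $z$ a fixed point of $X$. Here $k=w_+(y)\geq0$ in the first case and $k=w_-(y)\leq0$ in the second, so $\qn v^{-k}\geq1$ in both. By the definition of $a$, the vector $\mathrm{pr}(v'z)$ does not vanish on the compact set $\qn{v'}=1$. Hence
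\begin{equation}\label{ends}
|\mathrm{pr}\,\lambda(\qn v^{-1})vy|\gtrsim1\quad\text{when $\qn v$ is small enough or large enough.}
\end{equation}
It follows that $\{u:\mathrm{pr}(ux)=0\}$ is compact and discrete. Let $P$ be its union with $\{1\}$.

The function $|\mathrm{pr}\,\lambda(d(u)^{-1})ux|$ is continuous and positive on $U\setminus P$. It is bounded below near $p\in P$ by (\ref{ends}) with $y=px$. It is bounded below near infinity by (\ref{ends}) with $y=x$, since $d(u)\leq\qn u$ and $a>0$. This proves the lemma when $|t|d(u)\geq1$.

It remains to see that $|\lambda(t)ux|\gtrsim1$. For $|t|\leq1$ use the lowest component of $ux$. For $|t|\geq1$ use its projection onto the weights $\geq0$, which never vanishes and is bounded below near infinity by (\ref{ends}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
The hypothesis says that $a>0\geq\omega$ and that
$$\theta=\frac a{a-\omega}>1-\frac1\kappa.$$
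It suffices to show that each $x\in X^\circ$ is $U$-stable and $\hat U$-semistable. Indeed, if $x$ is strict then the hypothesis and the condition $x\in X^\circ$ survive small twists of either sign, and this supplies the other invariants needed in Proposition \ref{quot}.

We reduce the operator norm by discarding high weights. For a sufficiently divisible $e$, let $W$ be the quotient of $V^{\otimes e}$ by the $\hat U$-submodule of weights $>ea$. Let $\tau(v)\in W$ be the image of $v^{\otimes e}$. The weights of $W$ lie in $[e\omega,ea]$, so conjugating by $\lambda(\qn u)$ gives
\begin{equation}\label{opn}
\|u\|_W\lesssim\max(1,\qn u)^{e(a-\omega)}.
\end{equation}
If $v$ has weight components $v_j$, then
$$|\tau(v)|^{1/e}\gtrsim\max_{(c_j)}\prod_j|v_j|^{c_j}=\inf_{0<s\leq1}\max_j s^{j-a}|v_j|\asymp\inf_{0<s\leq1}s^{-a}|\lambda(s)v|.$$
Here $(c_j)$ ranges over probability vectors with $\sum jc_j\leq a$. The first inequality holds because the vertices of this polytope have denominators dividing $e$, and the equality is linear programming duality.

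Put $d_t(u)=\min_{p\in P}\qn{u(t\cdot p)^{-1}}$. Since $\lambda(s)u\lambda(t)=\lambda(st)(t^{-1}\cdot u)$, Lemma \ref{growth} gives $|\lambda(s)u\lambda(t)x|\gtrsim\max(1,sd_t(u))^a$. Therefore, uniformly in $t$ and $u$,
\begin{equation}\label{trunc}
|u\lambda(t)\tau(x)|\gtrsim\max(1,d_t(u))^{ea}.
\end{equation}
In particular $U$ acts faithfully on $W$.

Suppose that $\kappa=2^r$. By (\ref{opn}) the right hand side of (\ref{trunc}) is $\gtrsim\min_p\|u(t\cdot p)^{-1}\|_W^\theta$. Proposition \ref{core}(c) for $W$, with the elements $(t\cdot p)^{-1}$ as the $h_j$, gives $\phi_r(\lambda(t)\tau(x))\gtrsim1$. So $x$ is $\hat U$-semistable by Lemma \ref{levi}. Taking $t=1$, Proposition \ref{ustable} shows that $\tau(x)$, and hence $x$, is $U$-stable.

If $\lambda$ has the single weight $w$ on $\Lie U$, then $U=(\CC^+)^r$ and we may take $\qn u=|u|^{1/w}$. The action on $W$ has degree at most $N=e(a-\omega)/w$. By (\ref{trunc}),
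$$J(\lambda(t)\tau(x))\lesssim\sum_{p\in P}\int_{\CC^r}\max(1,|u-t\cdot p|)^{-2\theta(r+1)}\,du.$$
This is independent of $t$, and finite because $\theta(r+1)>r$. Now apply Proposition \ref{vector} and Lemma \ref{levi}.
\end{proof}

\begin{ex}
Let $S_k$ be the space of binary forms of degree $k$. Let $U=S_{r-1}$ act on $V=S_1\oplus S_r$ by $u(q,v)=(q,v+qu)$, and let $\lambda$ have weights $-\delta$ and $1-\delta$ on the two summands, where $0<\delta<1$. For $X=\PP(V)$ we have $\omega=-\delta$ and $a=1-\delta$, so Theorem \ref{graded} applies when $\delta<1/(r+1)$.

Off the codimension two set $q=0$, the quotient by $U$ is given by $q$ and the resultant of $q$ and $v$. These therefore generate $\CC[V]^U$. The resultant has bidegree $(r,1)$, so there are no $\hat U$-invariants of positive degree when $\delta>1/(r+1)$. Yet every point $x$ with nonzero resultant lies in $X^\circ$. Thus $\kappa=r+1$ is optimal for every $r$. Such a point also satisfies $|u\lambda(t)x|\gtrsim\|u\|^{1-\delta}$, so the exponent in Theorem \ref{main} cannot be less than $r/(r+1)$.
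\end{ex}

\section{Hypersurfaces}

\subsection{Hypersurfaces in a projective variety}

Let $Y\subseteq\PP^{n-1}$ be an irreducible projective variety not contained in a hyperplane. Let $H\leq SL(n;\CC)$ be a closed subgroup preserving $Y$, with unipotent radical of dimension $r$. Let $V_d$ be the degree $d$ part of the homogeneous coordinate ring of $Y$.

We say that $f\in V_d$ has \emph{order at most $m$} if there is a holomorphic map $Y'\to Y$ from a complex manifold, taking some compact subset onto $Y$, such that the pullback of $f$ has multiplicity at most $m$ at every point. If $Y$ is nonsingular we may take $Y'=Y$. Using orbifold charts, quasi-smooth hypersurfaces in an orbifold have order at most $1$. Using a resolution, so does the general hypersurface in any $Y$.

\begin{theorem}\label{hyper}
For each $d$ there is a rational character of $H$ such that, after twisting the linearisation on $\PP(V_d)$ by it, every hypersurface of order at most $m$, where
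$$m<\frac d{4^r\,n(n+1)},$$
is stable. In particular these hypersurfaces lie in an invariant open set with a quasi-projective geometric quotient.
\end{theorem}

\begin{proof}
Norm $V_d$ by the supremum on the unit ball of the cone $\hat Y$, and write $\|h\|_*\geq1$ for the operator norm on $\CC^n$. Cover the compact subset of $Y'$ by finitely many charts on which the map lifts to $\hat Y\setminus\{0\}$. Cauchy's inequalities in these charts show, uniformly for unit vectors $y_1\in\hat Y$ and $0<\epsilon\leq1$, that
$$\sup\{|f(y)|:y\in\hat Y,\ |y-y_1|\leq\epsilon\}\gtrsim\epsilon^m.$$
Since $\hat Y$ spans, for $h\in H$ there is a unit vector $y_0\in\hat Y$ with $hy_0=by_1$, where $|y_1|=1$ and $b\asymp\|h\|_*$. We have $\|h^{-1}\|_*\leq\|h\|_*^{n-1}$. So if $|y-y_1|\leq\|h\|_*^{-n}$, then $y'=bh^{-1}y$ has norm at most $2$, while $f(hy')=b^df(y)$. Hence $|f\circ h|\gtrsim\|h\|_*^{d-nm}$. The operator norm of composition with $h$ on $V_d$ is at most $\|h\|_*^d$. Therefore
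$$|hf|\gtrsim\|h\|^\theta\quad(h\in H),\qquad\text{where }\theta=1-\frac{nm}d>1-2^{-r}.$$
The group $U$ acts faithfully on $V_d$, so $f$ is $U$-stable by Proposition \ref{ustable}.

Let $T$ be a maximal torus of $R$, and $K$ a maximal compact subgroup of $R$ containing that of $T$, so that $R=KTK$. The eigenvalues of $g\in T$ on $V_d$ are products of $d$ eigenvalues on linear forms, and include their $d$th powers. So $\sigma_+\geq1$ is proper on $T$ and $\sigma_-\geq\sigma_+^{1-n}$.

Apply Proposition \ref{core}(b),(c) with $y=gf'$ and $h_1=g$, where $g\in T$ and $f'\in Kf$. Since $\sigma_-\leq1$ and $|\chi_r|\leq\sigma_+$, we get
$$\phi_r(gf')\gtrsim\bigl(|\chi_r|\sigma_+^{2^{-r}}\bigr)^{\theta_r}\sigma_-^{1-\theta_r}\geq|\chi_r|\,\sigma_+^{\gamma},$$
the functions being evaluated at $g$. Here $\gamma=2^{-r}-(n+1)(1-\theta_r)$, which is positive by the bound on $m$.

Let $\Pi$ be given by the $R$-span of the coordinates of $\pi_r|_{V_d}$, with a $K$-invariant norm. Then $|\Pi(gf')|^{1/e_r}$ satisfies the same lower bound. By $K$-invariance it also does so with $\chi_r$ replaced by any conjugate under $N_K(T)$, and hence by the mean $\chi$ of these conjugates. Being invariant under the normaliser of $T$, this mean extends to a rational character of $R$, and it does not depend on $f$. Thus $|\Pi(gf)|^{1/e_r}/|\chi(g)|$ is positive and proper on $R=KTK$. Apply Lemma \ref{levi} to the linearisation twisted by $\chi^{-1}$.
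\end{proof}

\subsection{Hypersurfaces in $\PP(1,1,2)$}

Let $d=2n$, and let $X_d$ be the projective space of polynomials of weighted degree $d$ in $x,y,z$, of weights $1,1,2$. The group $H=U\rtimes GL(2;\CC)$ acts on it, where $U\cong(\CC^+)^3$ consists of the substitutions $z\mapsto z+q(x,y)$ with $q$ quadratic. In the linearisation $\mathcal L_\delta$ of \cite[\S5]{Ki} the monomial $x^iy^jz^k$ has weight $(i-k+\delta,\,j-k+\delta)$. Take $\lambda$ to be the centre of $GL(2;\CC)$ and put $t=(n-\delta)/2$. The $\lambda$-weight of this monomial is then $4(\frac{i+j}2-t)$. So $\omega=-4t$ and $a=4(n-t)$, and Theorem \ref{graded} applies directly when $0\leq t<n/4$. By applying it to binary forms instead we can double this range.

\begin{theorem}\label{p112}
Let $d\geq8$ be even. If $0<\delta\leq d/2$, then conclusions (i)--(iii) of Theorem \ref{graded} hold for $H$ acting on $X_d$ with linearisation $\mathcal L_\delta$. If $4-d/2\leq\delta<0$, then (iii) is false.
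\end{theorem}

\begin{proof}
Give the coefficient of $x^iy^jz^k$ the weight $(i+j)/2$. The \emph{slope} of a $U$-invariant which is homogeneous for degree and weight is its weight divided by its degree. Call $f$ \emph{$t$-semistable} if some $U$-invariant of slope $t$ is nonzero at $f$. The set of such $t$ is an interval of rationals. With $\ell(f)=n-\deg_zf$, the set $X^\circ$ is
$$W_t=\{f:\ell(f)\leq t,\text{ and no factor }z-q\text{ of $f$ has multiplicity}>n-t\}.$$
For $t<n/2$ its complement is the union of $\{\ell>t\}$ and the closed set of polynomials divisible by an $m$th power of a form of degree $2$ with $m>n-t$. So $W_t$ is open, and its complement has codimension at least two if $t\geq1$.

By Proposition \ref{quot}, the first assertion follows from this claim: \emph{if $0\leq t<n/2$, then every $f\in W_t$ is $U$-stable and $t$-semistable.} (A strict point of $W_t$ lies in $W_{t'}$ for all $t'$ near $t$.)

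\medskip\noindent\emph{Step 1: restriction to lines.}
Let $f\in W_t$ with $t<n/2$. For $p\in\CC^2$ the map $f\mapsto f(p,z)$ is equivariant, with $q\in U$ acting as translation by $q(p)$. For general $p$ the polynomial $f(p,z)$ has degree $n-\ell(f)>n/2$. Apply Lemma \ref{slice} at three general points $p$. Evaluation at these points identifies $U$ with $(\CC^+)^3$, so the product of the three quadratic invariants is an element $F\in I$ of slope $\ell(f)$ with $F(f)\neq0$. Thus $f$ is $U$-stable and $\ell(f)$-semistable.

If $t>\ell(f)$, then no $uf$ is fixed by $\lambda$. Using an equivariant section, it follows that the image of $f$ in the affine variety $(X_d)_F/U$ is not fixed. Some function of nonzero weight is therefore nonzero there, and $f$ is $t'$-semistable for some $t'>\ell(f)$.

Theorem \ref{graded} with $r=1$ applies to binary forms of degree $n$ whenever $t<n/2$. So $f$ is $t$-semistable unless the general $f(p,z)$ has a root of multiplicity greater than $n-t$. In that case $f$ has an irreducible factor involving $z$ of multiplicity greater than $n-t>n/2$. Its degree is less than $4$, and is not $2$ since $f\in W_t$. So it is an irreducible cubic $lz-c$, with $l,c\in\CC[x,y]$. Call $f$ \emph{exceptional} if it has such a factor with multiplicity greater than $n/2$. A cubic cannot have multiplicity $\geq n-1$ when $n\geq4$, so the claim is already proved for $t<2$.

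\medskip\noindent\emph{Step 2: curves of exceptional points.}
Suppose that the hypotheses of Proposition \ref{quot} hold at a non-integral $t_0<n/2$. Then $Q=W_{t_0}/\hat U$ is a normal projective geometric quotient. Every slope $t$ defines a $\mathbb Q$-line bundle $L_t$ on $Q$, depending affinely on $t$, and $L_{t_0}$ is ample. Let $\Gamma\subseteq Q$ be an irreducible curve whose general point is exceptional. We show that $L_{n/2}\cdot\Gamma\geq0$.

Let $X_\Gamma$ be the closure in $X_d$ of the preimage of $\Gamma$. Factor a general $f\in X_\Gamma$ into irreducibles $f_i$, with repetitions, of degree $d_i$ and of degree $n_i$ in $z$. Let $P_i$ be the projective space of polynomials of degree $d_i$ and of degree at most $n_i$ in $z$. Multiplication $\prod P_i\to X_d$ is finite and $\hat U$-equivariant, and $(f_i)$ lies on a component $X'$ of the preimage of $X_\Gamma$ which maps onto $X_\Gamma$.

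Apart from the factors $z-q$, each $f_i$ has a nonvanishing $U$-invariant on $P_i$ of slope at least $d_i/4$:
\begin{itemize}
\item if $n_i=0$, a coefficient, of slope $d_i/2$;
\item if $f_i=b_0z+b_1$ with $d_i\geq3$, the resultant of $b_0$ and $b_1$, of slope $d_i(d_i-2)/(2d_i-2)$;
\item if $n_i\geq2$, a coefficient of the discriminant in $z$, of slope $(d_i-n_i)/2$.
\end{itemize}
There are fewer than $n/4$ factors $bz-q$ with $b\in\CC^*$, so each can be paired with its own copy of $lz-c$. A nonzero coefficient of $bc-lq$ is an invariant of the pair, of bidegree $(1,1)$ and weight $3/2\geq(2+3)/4$.

Multiplying powers of these invariants gives a nonzero invariant section on $X'$ of some slope $s\geq d/4=n/2$. Its norm descends to a nonzero section of a multiple of $L_s$ on the normalisation of $\Gamma$. Hence $L_s\cdot\Gamma\geq0$, and so $L_{n/2}\cdot\Gamma\geq0$.

\medskip\noindent\emph{Step 3: crossing the walls.}
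Let $k$ be an integer with $1\leq k<n/2$, and put $W=W_{k+1/2}$. Assume inductively that each $f\in W$ is $k$-semistable and is $t$-semistable for some $t>k$; for $k=1$ this holds by Step 1. By noetherianity one $t$ serves for all $f$. So Step 2 applies with $t_0$ arbitrarily close to $k$ and $Q=W/\hat U$. By the codimension bound, sections of multiples of $L_t$ are $U$-invariants of slope $t$.

Let $t_0<t\leq k+1$ with $t<n/2$. By Step 1 the stable base locus $\Sigma$ of $L_t$ consists of exceptional points. By Step 2, $L_{n/2}$ is nef on $\Sigma$, so $L_t$ is ample on $\Sigma$. A line bundle on a projective variety which is ample on its base locus is semiample, by the Zariski--Fujita theorem \cite{Fu}, \cite[Remark 2.1.32]{La}. So every point of $W$ is $t$-semistable. This proves the claim for these $t$, since $W_t=W$ for $t<k+1$ and the remaining points of $W_{k+1}$ have $\ell(f)=k+1$.

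Suppose now that $k+1<n/2$ and $f\in W_{k+3/2}$. To continue the induction we need $f$ to be $t$-semistable for some $t>k+1$. If $\ell(f)=k+1$ this was shown in Step 1. Otherwise $f\in W$. Let $\varphi:Q\to Q'$ be the contraction with connected fibres defined by $L_{k+1}$.

A contracted curve $\Gamma$ through the image of $f$ would satisfy $L_t\cdot\Gamma<0$ for all $t>k+1$. For $t$ just above $k+1$ its general point would lie in $W_t$ without being $t$-semistable, so would be exceptional. This contradicts Step 2. By Zariski's main theorem $\varphi$ is therefore an isomorphism near the image of $f$. Consequently $L_{k+2}+NL_{k+1}$ has no stable base point there for large $N$, as required. The claim follows.

\medskip\noindent\emph{Step 4: failure for $\delta<0$.}
Let $f=\prod_{j=1}^n(z-c_jxy)$ with the $c_j$ distinct. Any $hf$ is proportional to $\prod_j(z-q-c_jq')$ with $q'$ a nondegenerate quadratic form. For all but at most two values of $j$, the form $q+c_jq'$ is not a multiple of $x^2$ or of $y^2$. The Newton polygon of the corresponding factor then contains the exponents of $z$ and $xy$. So the Newton polygon of $hf$ contains the segment from $z^n$ to $z^2(xy)^{n-2}$, and $hf$ is $T$-semistable for $0\leq t\leq n-2$.

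On the other hand, restrict to the span of the monomials $(xy)^iz^{n-i}$. A $U$-invariant becomes a seminvariant of a binary form of degree $n$, and a nonzero seminvariant has slope at most $n/2$. Thus $f$ is not semistable when $n/2<t\leq n-2$, that is, when $4-d/2\leq\delta<0$.
\end{proof}

\begin{rem}
The theorem does not decide the case $\delta=0$, nor whether the invariants remain finitely generated for $\delta<0$.
\end{rem}

\begin{thebibliography}{BDHK3}

\bibitem[BDHK1]{BDHK1} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, {\it Constructing quotients of algebraic varieties by linear algebraic group actions}, arXiv:1512.02997.

\bibitem[BDHK2]{BDHK2} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, {\it Geometric invariant theory for graded unipotent groups and applications}, J. Topology {\bf 11} (2018), 826--855.

\bibitem[BDHK3]{BDHK3} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, {\it Projective completions of graded unipotent quotients}, arXiv:1607.04181.

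\bibitem[BJK]{BJK} G. B\'erczi, J. Jackson and F. Kirwan, {\it Variation of non-reductive geometric invariant theory}, arXiv:1712.02576.

\bibitem[Bu]{Bu} D. Bunnett, {\it On the moduli of hypersurfaces in toric orbifolds}, arXiv:1906.00272.

\bibitem[CM]{CM} G. Cooper and L. Modin, {\it Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem[DK]{DK} B. Doran and F. Kirwan, {\it Towards non-reductive geometric invariant theory}, Pure Appl. Math. Quarterly {\bf 3} (2007), 61--105.

\bibitem[Fu]{Fu} T. Fujita, {\it Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 30} (1983), 353--378.

\bibitem[Ha]{Ha} P. Hacking, {\it Compact moduli of plane curves}, Duke Math. J. {\bf 124} (2004), 213--257.

\bibitem[HHJ]{HHJ} E. Hamilton, V. Hoskins and J. Jackson, {\it Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

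\bibitem[Hi]{Hi} D. Hilbert, {\it \"Uber die vollen Invariantensysteme}, Math. Ann. {\bf 42} (1893), 313--373.

\bibitem[KL]{KL} H. Kim and Y. Lee, {\it Log canonical thresholds of semistable plane curves}, Math. Proc. Cambridge Philos. Soc. {\bf 137} (2004), 273--280.

\bibitem[Ki]{Ki} F. Kirwan, {\it Quotients by non-reductive algebraic group actions}, arXiv:0801.4607.

\bibitem[KP]{KP} S. Kov\'acs and Z. Patakfalvi, {\it Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. {\bf 30} (2017), 959--1021.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lu]{Lu} D. Luna, {\it Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, {\it Geometric invariant theory}, 3rd edition, Springer, 1994.

\bibitem[Se]{Se} C. S. Seshadri, {\it On a theorem of Weitzenb\"ock in invariant theory}, J. Math. Kyoto Univ. {\bf 1} (1962), 403--409.

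\end{thebibliography}
\end{document}
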